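\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}
\begin{center}
{\large {\bf \sc Next-to-leading order QCD sum rules for the axialvector doubly heavy tetraquark states}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the complete $\mathcal{O}(\alpha_s)$ corrections, factorizable and non-factorizable, to the perturbative term and to the chirality-flipping four-quark condensate term in the QCD sum rules for the axialvector $QQ\bar{u}\bar{d}$ and $QQ\bar{u}\bar{s}$ states. The dependence on the heavy quark mass is exact. A color identity reduces the problem to a singly heavy baryon correlator and a quarkonium correlator. In the usual Borel windows the perturbative term is enhanced by a factor of about $3.5$, and the pole residues at fixed pole mass grow by $(30-50)\%$.
\end{abstract}

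\section{Introduction}
A gluon exchanged between the lines $a$ and $b$ of a hadronic correlator carries the color factor ${\bf T}_a\cdot{\bf T}_b$, where ${\bf T}_a$ is the $SU(3)$ generator on the line $a$. For a color singlet $QQ\bar{q}\bar{q}^\prime$ system with the heavy pair in the antitriplet, the expectation values are
\begin{equation}\label{color}
-{\bf T}_{Q_1}\cdot{\bf T}_{Q_2}=\frac{C_F}{2}\, ,\qquad
-{\bf T}_{Q_i}\cdot\left({\bf T}_{\bar q}+{\bf T}_{\bar q^\prime}\right)=\frac{C_F}{2}\, ,\qquad C_F=\frac43\, .
\end{equation}
Both follow from $({\bf T}_{Q_1}+{\bf T}_{Q_2})^2=C_F$ and $\sum_a{\bf T}_a=0$. Each heavy quark thus feels one half of the force in a quarkonium and one half of the force in a $\Lambda_Q$ baryon. The same color counting underlies the heavy diquark-antiquark symmetry \cite{SavageWise}, but we will need neither a point-like diquark nor the heavy quark limit.

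In 2021, the LHCb collaboration discovered the $T_{cc}^+(3875)$ just below the $D^0D^{*+}$ threshold \cite{LHCb}. Its bottom partner has not been seen, but lattice QCD finds it to be bound \cite{Latt1,Latt2}.

The QCD sum rules \cite{SVZ,RRY} have been applied to these states many times, see for example Refs.\cite{NNL,Du,Wang,Tang,ANR}. In Ref.\cite{Wang}, Z. G. Wang carried the operator product expansion to dimension 10 at the leading order (LO). The anomalous dimension of the current was set to zero, the energy scale was fixed by an empirical formula, and the radiative corrections were estimated by multiplying the perturbative term by $1.3$. Tang et al.\ parameterized the corrections by unknown coefficients \cite{Tang}. The most advanced treatment known to us is that of Albuquerque, Narison and Rabetiarivony \cite{ANR}, who include the factorized part of the next-to-leading order (NLO) correction to the perturbative term.

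Complete NLO perturbative terms exist for singly and doubly heavy baryons \cite{GKP,Xicc}, and for light, fully heavy and hidden-charm tetraquarks \cite{GKN,Wu1,Wu2}. We know of no such result for the $QQ\bar q\bar q^\prime$ currents. Nor do we know of a calculation of the correction to their four-quark condensate term, which is the largest term in the LO sum rules.

In this article, we obtain both corrections. They are given in Eqs.\eqref{rho0} and \eqref{rho6}. The idea of assembling multiquark correlators from smaller blocks in coordinate space is taken from the massless calculation of Ref.\cite{GKN}. Two published massive blocks serve as input: the vector correlator \cite{KS,CKK} and the perturbative heavy baryon correlator \cite{GKP}. The condensate block is calculated here.

Sect.2 contains the derivation of the NLO spectral densities and several checks. Their numerical impact is discussed in Sect.3, and we conclude in Sect.4.

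\section{The QCD sum rules at the next-to-leading order}
We study the current and correlation function of Ref.\cite{Wang},
\begin{align}
J_\mu&=\varepsilon^{ijk}\,Q^T_jC\gamma_\mu Q_k\,\phi^i\, ,\qquad
\phi^i=\varepsilon^{imn}\,\bar u_m\gamma_5C\bar q^{\prime T}_n\, ,\qquad q^\prime=d,s\, ,\\
\Pi_{\mu\nu}(p)&=i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_\mu(x)J^\dagger_\nu(0)\}|0\rangle
=\Pi(p^2)\left(-g_{\mu\nu}+\frac{p_\mu p_\nu}{p^2}\right)+\cdots\, ,
\end{align}
where the dots stand for the spin-0 part. With $\rho={\rm Im}\,\Pi/\pi$ and $\langle0|J_\mu|Z\rangle=\lambda_Z\varepsilon_\mu$, the Borel sum rule is
\begin{equation}\label{SR}
\lambda_Z^2\,e^{-M_Z^2/T^2}=\int_{4m^2}^{s_0}ds\,\sum_n\rho_n(s)\,e^{-s/T^2}\, ,
\end{equation}
where $n$ is the dimension of the condensate and $m$ is the heavy quark pole mass. We calculate $\rho_0$ and $\rho_6$. The light quarks are massless in these two terms, since the terms linear in $m_s$ are counted separately. We use the notations
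\begin{gather}
a_s=\frac{\alpha_s(\mu)}{\pi}\, ,\quad \ell=\ln\frac{\mu^2}{m^2}\, ,\quad
v=\sqrt{1-\frac{4m^2}{s}}\, ,\quad L=\ln\frac{1+v}{1-v}\, ,\nonumber\\
K(s,t,u)=(s-t-u)^2-4tu\, ,
\end{gather}
and work in $D=4-2\epsilon$ dimensions with anticommuting $\gamma_5$.

We begin by comparing $J_\mu$ with the baryon and quarkonium currents
\begin{equation}
j=\varepsilon^{imn}\,(u^T_mC\gamma_5q^\prime_n)\,Q_i\, ,\qquad V_\mu=\bar Q\gamma_\mu Q\, .
\end{equation}
After charge conjugation of the appropriate lines, the light part of $J_\mu$ has the Dirac structure of the light part of $j$, and the heavy part has that of $V_\mu$. The two Wick contractions of the identical heavy quarks are equal and give an overall factor 2.

We sort the $\mathcal{O}(\alpha_s)$ diagrams by the end points of the gluon:
\begin{itemize}
\item $E_{ll}$: both ends are on light lines;
\item $E_{hl}$: one end is on a given heavy line and the other is on any light line;
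\item $E_{h}$: both ends are on a given heavy line, mass counterterm included;
\item $E_{hh}$: the gluon connects the two heavy lines.
\end{itemize}
The last three classes are normalized with the color factor $C_F$. The light lines may propagate from $0$ to $x$ or end in a four-quark condensate. In either case color invariance makes the light block proportional to the unit matrix if no gluon leaves it, and to ${\bf T}_{\bar q}+{\bf T}_{\bar q^\prime}$ if one gluon leaves it. Eq.\eqref{color} therefore applies, and the total correction is
\begin{equation}\label{master}
E_{ll}+2\cdot\tfrac12E_{hl}+2E_h+\tfrac12E_{hh}
=\left[E_{ll}+E_{hl}+E_h\right]+\tfrac12\left[E_{hh}+2E_h\right]\, .
\end{equation}
In coordinate space, the first bracket is the full correction to $\langle j\bar j\rangle$ times a free heavy propagator. The second bracket is the full correction to $\langle V_\mu V_\nu\rangle$ times the LO light block. Each bracket is gauge invariant, and no diagram has been dropped.

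The counterterms decompose in the same way. The current $V_\mu$ needs none, so the diagonal $\overline{MS}$ renormalization constant of $J_\mu$ is that of $j$. Gluon exchange between heavy and light lines also mixes $J_\mu$ with $6\otimes\bar6$ operators. Their LO correlators with $J_\nu^\dagger$ vanish for any $D$, because free propagators preserve the color representation of the heavy pair. They do not contribute at this order.

Next we translate the two brackets into spectral densities. A product of two propagators with squared masses $t$ and $u$ has the spectral density $\sqrt{K(s,t,u)}/(16\pi^2s)$. We write the baryon correlator as $\int dt\,[\not\!k\,\sigma^q(t)+m\,\sigma^m(t)]/(t-k^2)$. For $p=k+l$, $k^2=t$, $l^2=m^2$,
\begin{gather}
\frac13\left(-g^{\mu\nu}+\frac{p^\mu p^\nu}{s}\right){\rm Tr}\left[\gamma_\mu(\not\!k\,\sigma^q+m\sigma^m)\gamma_\nu(\not\!l-m)\right]
=\frac23\left(A\,\sigma^q+6m^2\sigma^m\right)\, ,\nonumber\\
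A=2s-t-m^2-\frac{(t-m^2)^2}{s}\, .
\end{gather}
The color and contraction factors are 24 for $J_\mu$ and 6 for $j$. Hence a baryon density $\sigma$ contributes
\begin{equation}\label{H}
\mathcal{H}[\sigma](s)=\frac{1}{6\pi^2s}\int_{m^2}^{(\sqrt s-m)^2}dt\,\sqrt{K(s,t,m^2)}\left[A\,\sigma^q(t)+6m^2\sigma^m(t)\right]\, .
\end{equation}

The correlator of $V_\mu$ is transverse. Its spectral density per color is $r(s)[1+2a_s\kappa(s)]$, where \cite{KS,CKK}
\begin{align}
r(s)&=\frac{s\,v(3-v^2)}{24\pi^2}\, ,\\
\kappa(s)&=\frac{2}{3v}\Bigg\{(1+v^2)\left[{\rm Li}_2(e^{-2L})+2{\rm Li}_2(e^{-L})+L\ln\frac{(1+v)^3}{8v^2}\right]+3v\ln\frac{1-v^2}{4v}\nonumber\\
&\qquad-v\ln v+\frac{(33+22v^2-7v^4)L+30v-18v^3}{8(3-v^2)}\Bigg\}\, .
\end{align}
The free light loop has the density $u/(8\pi^2)$ per color, and the spin-1 projection gives the factor $1+K/(12st)$. Hence a transverse heavy density $F(t)$ contributes
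\begin{align}
\mathcal{G}[F](s)&=24\int dt\,du\,F(t)\,\frac{u}{8\pi^2}\,\frac{\sqrt{K(s,t,u)}}{16\pi^2s}\left[1+\frac{K(s,t,u)}{12st}\right]\nonumber\\
&=\frac{s^3}{1280\pi^4}\int_{4m^2}^s\frac{dt}{t}\,F(t)\,h\!\left(\frac ts\right)\, ,\label{G}\\
h(z)&=1+25z+280z^2-280z^3-25z^4-z^5+180z^2(1+z)\ln z\, ,\nonumber
\end{align}
where we have integrated over $0<u<(\sqrt s-\sqrt t)^2$.

For the perturbative term we take the baryon densities from Eqs.(11-15) of Ref.\cite{GKP}. They are given there for the diquark $u^TCd$, which a chiral rotation turns into ours. With $z=m^2/t$,
\begin{equation}
\sigma^{q,m}=(1+a_s\ell)\,\sigma_0^{q,m}+a_s\,\sigma_1^{q,m}\, ,\qquad
\sigma_i^{q,m}=\frac{t^2}{128\pi^4}f_i^{q,m}(z)\, ,
\end{equation}
\begin{align}
f_0^m&=1+9z-9z^2-z^3+6z(1+z)\ln z\, ,\nonumber\\
f_0^q&=\tfrac14-2z+2z^3-\tfrac14z^4-3z^2\ln z\, ,\nonumber\\
f_1^m&=9+\tfrac{665}{9}z-\tfrac{665}{9}z^2-9z^3-\left(\tfrac{58}{9}+42z-42z^2-\tfrac{58}{9}z^3\right)\ln(1-z)\nonumber\\
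&\quad+\left(2+\tfrac{154}{3}z-\tfrac{22}{3}z^2-\tfrac{58}{9}z^3\right)\ln z+\tfrac83\left(1+9z-9z^2-z^3\right)F_1\nonumber\\
&\quad+z\left(24+36z+\tfrac43z^2\right)F_2+24z(1+z)F_3\, ,\nonumber\\
f_1^q&=\tfrac{71}{48}-\tfrac{565}{36}z-\tfrac78z^2+\tfrac{625}{36}z^3-\tfrac{109}{48}z^4-\left(\tfrac{49}{36}-\tfrac{116}{9}z+\tfrac{116}{9}z^3-\tfrac{49}{36}z^4\right)\ln(1-z)\nonumber\\
&\quad+\left(\tfrac14-\tfrac{17}{3}z-11z^2+\tfrac{113}{9}z^3-\tfrac{49}{36}z^4\right)\ln z+\tfrac23\left(1-8z+8z^3-z^4\right)F_1\nonumber\\
&\quad-\tfrac13z^2\left(54+8z-z^2\right)F_2-12z^2F_3\, ,
\end{align}
where\footnote{Our copy of Ref.\cite{GKP} shows an extra factor $1/36$ in front of the $\ln(1-z)$ term of $f_1^q$. It must be absent for the $(1-z)\ln(1-z)$ terms to cancel at threshold.}
\begin{gather}
F_1={\rm Li}_2(z)+\tfrac12\ln z\ln(1-z)\, ,\qquad F_2={\rm Li}_2(z)-\zeta(2)+\tfrac12\ln^2z\, ,\nonumber\\
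F_3={\rm Li}_3(z)-\zeta(3)-\tfrac13{\rm Li}_2(z)\ln z\, .
\end{gather}
Eq.\eqref{master} now gives our first result,
\begin{equation}\label{rho0}
\boxed{\;\rho_0(s)=(1+a_s\ell)\,\mathcal{G}[r](s)+a_s\Big\{\mathcal{H}[\sigma_1](s)+\mathcal{G}[r\kappa](s)\Big\}\;}
\end{equation}
with $\mathcal{G}[r]=\mathcal{H}[\sigma_0]$ the LO density. All the four-loop diagrams have been reduced to two one-dimensional integrals.

We turn to the four-quark condensate. The LO term comes from operators which flip the chirality of both light flavors, and only this part of the four-quark operators is meant below. Massless propagators and gluon vertices conserve chirality. All four light fields of the currents must therefore be connected to external legs of zero momentum, and there are no penguin diagrams for these operators.

By Eq.\eqref{master}, it is enough to calculate the baryon correlator. We do so in Euclidean space and in the Landau gauge. A light field which absorbs a gluon of momentum $k$ becomes
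\begin{equation}\label{vertex}
q(x)\to g_s\,e^{ik\cdot x}\,\frac{k_\alpha+k_\beta\gamma_{\beta\alpha}}{k^2}\,A^n_\alpha(k)\,t^nq\, ,\qquad
\gamma_{\beta\alpha}=\tfrac12[\gamma_\beta,\gamma_\alpha]\, .
\end{equation}
The transverse gluon propagator removes the term $k_\alpha$. The other term turns the scalar diquark into an antisymmetric tensor. If the gluon ends on the heavy line, the second diquark remains a scalar, and the resulting local operator has no vacuum expectation value. Thus $E_{hl}=0$ in this gauge.

In $E_{ll}$, the diagrams confined to one current are scaleless. The exchange between a field at $x$ and a field at $0$ involves, with the $\overline{MS}$ measure,
\begin{equation}\label{int}
\int\frac{d^Dk}{(2\pi)^D}\,e^{ik\cdot x}\frac{k_\beta k_\rho}{k^6}
=-\frac{1}{64\pi^2}\left[\left(\frac1\epsilon+L_x\right)\delta_{\beta\rho}+\frac{2x_\beta x_\rho}{x^2}\right]\, ,\quad
L_x=\ln\frac{x^2\mu^2e^{2\gamma_E}}{4}\, .
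\end{equation}
Let $\Sigma_{\alpha\beta}$ act as $q\to\gamma_{\alpha\beta}q$ and $\bar q\to-\bar q\gamma_{\alpha\beta}$, and define for each pair of light fields
\begin{equation}
P_{ab}=-\tfrac1{16}\,{\bf T}_a\cdot{\bf T}_b\;\Sigma^a_{\alpha\beta}\Sigma^b_{\alpha\beta}\, .
\end{equation}
In the vacuum $x_\beta x_\rho/x^2\to\delta_{\beta\rho}/4$, so Eqs.\eqref{vertex} and \eqref{int} give $-a_s\left(\frac1\epsilon+L_x+\frac12\right)P_{ab}$ for each such pair.

The pole is absorbed by the renormalization of the local operator. We subtract with open Dirac indices, as in Ref.\cite{KM}, and fix the scheme by
\begin{equation}\label{scheme}
O(\mu)=\Big[1-a_s\Big(\frac1\epsilon+\frac76\Big)\sum_{a<b}P_{ab}\Big]O_{\rm bare}\, .
\end{equation}
On a Lorentz scalar pair $\Sigma^a_{\alpha\beta}\Sigma^b_{\alpha\beta}=D(D-1)=12-14\epsilon+\cdots$. The constant $\frac76$ therefore makes Eq.\eqref{scheme} coincide with the ordinary $\overline{MS}$ scheme for $\bar qq$ and for $\phi^i$. Two condensates appear,
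\begin{equation}
O_1=\langle\phi^i\phi^{i\dagger}\rangle\, ,\qquad
O_2=\Big\langle\sum_{a\in\phi,\;b\in\phi^\dagger}P_{ab}\;\phi^i\phi^{i\dagger}\Big\rangle\, .
\end{equation}
The counterterms of the two currents supply the pairs inside $\phi$ and inside $\phi^\dagger$ in Eq.\eqref{scheme}. The baryon correlator is then
\begin{equation}\label{bar6}
\left[O_1-a_s\left(L_x-\tfrac23\right)O_2\right]S_Q(x)\, ,
\end{equation}
where $S_Q$ is the one-loop heavy quark propagator in the Landau gauge.

It remains to find the spectral densities of Eq.\eqref{bar6}. We set $m=1$ for the moment and return to Minkowski momenta, $k^2=t$. There is no one-loop wave function correction in the Landau gauge, and
\begin{equation}
S_Q(k)=\frac{1}{M(t)-\not\!k}\, ,\qquad M(t)=1+a_s\frac{1-t}{t}\ln(1-t)\, .
\end{equation}
Its densities are $\delta(t-1)+a_s\sigma_S^{q,m}$ with
\begin{equation}\label{sS}
\sigma_S^q=-2\left[\frac{1}{t-1}\right]_++\frac2t\, ,\qquad
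\sigma_S^m=-2\left[\frac{1}{t-1}\right]_++\frac1t\, .
\end{equation}
Here $\int dt\,[1/(t-1)]_+F(t)$ is the limit of $\int_{1+\delta}dt\,F(t)/(t-1)+F(1)\ln\delta$ as $\delta\to0$.

For the logarithm, we multiply the free propagator by $e^{\eta L_x}$ and use the Schwinger representation. The factor $1/(1-t)$ is replaced by
\begin{equation}
e^{\eta(\ell+2\gamma_E)}\,\frac{\Gamma(1+\eta)\Gamma(N+\eta)}{\Gamma(N)}\,
\frac{{}_2F_1(N-1-\eta,-\eta;N;t)}{(1-t)^{1+2\eta}}\, ,
\end{equation}
with $N=3$ for the structure $\not\!k$ and $N=2$ for the mass structure. The term linear in $\eta$ has the densities $\ell\,\delta(t-1)+\sigma_L^{q,m}$, where
\begin{equation}\label{sL}
\sigma_L^q=-2\left[\frac{1}{t-1}\right]_++\frac1t+\frac{1}{t^2}\, ,\qquad
\sigma_L^m=-2\left[\frac{1}{t-1}\right]_++\frac1t\, .
\end{equation}

To apply $\mathcal{H}$ we need four elementary integrals over $1<t<(\sqrt w-1)^2$, with $w=s/m^2$ and $K=K(w,t,1)$:
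\begin{align}
\int dt\,\sqrt K\,(A+6)\left[\frac{1}{t-1}\right]_+&=2w(w+2)v\left[\ln(w^{3/2}v^2)-\frac43\right]-w^2L\, ,\nonumber\\
\int dt\,\sqrt K\,\frac At&=\left(1+\frac w6-\frac{8w^2}{3}\right)v+\left(2w^2-3w+\frac2w\right)L\, ,\nonumber\\
\int dt\,\sqrt K\,\frac{A}{t^2}&=\left(2w^2-\frac w2-3\right)v-\left(3w+\frac6w\right)L\, ,\nonumber\\
\int dt\,\sqrt K\,\frac1t&=(w-2)L-wv\, .
\end{align}
The corresponding LO integral is $\int dt\sqrt K(A+6)\delta(t-1)=2w(w+2)v$. Adding the second bracket of Eq.\eqref{master}, which is $4a_sr\kappa O_1$, we obtain our second result,
\begin{equation}\label{rho6}
\boxed{\;\rho_6(s)=4r(s)\Big\{O_1\left[1+a_s(\kappa+X)\right]-a_sO_2\left[\ell-\tfrac23+Y\right]\Big\}\;}
\end{equation}
where $X=\mathcal{H}[\sigma_S]/(4r)$ and $Y=\mathcal{H}[\sigma_L]/(4r)$ are
\begin{align}
X&=-2\ln(w^{3/2}v^2)+\frac{5w+2}{2w(w+2)}+\frac{3w^3-6w+2}{w^2(w+2)}\,\frac Lv\, ,\nonumber\\
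Y&=-2\ln(w^{3/2}v^2)+\frac{14w^2+13w-6}{6w(w+2)}+\frac{2(w^3-3w-1)}{w^2(w+2)}\,\frac Lv\, .
\end{align}

Eq.\eqref{rho6} does not rely on vacuum saturation. If saturation is assumed, the two pairs of equal flavor in $O_2$ are color singlet scalars with $P_{ab}=1$. The two pairs of unequal flavor act as scalar diquarks with $P_{ab}=\frac12$. Then
\begin{equation}\label{VS}
O_1=\tfrac16\langle\bar uu\rangle\langle\bar q^\prime q^\prime\rangle\, ,\qquad O_2=3O_1\, ,
\end{equation}
and $4rO_1$ is exactly the LO density of Ref.\cite{Wang}.

The energy scale dependence can now be read off. Eq.\eqref{scheme} gives $dO_1/d\ln\mu^2=a_s(O_1+O_2)$, so Eqs.\eqref{rho0} and \eqref{rho6} obey the same equation,
\begin{equation}\label{RG}
\frac{d\rho_n}{d\ln\mu^2}=a_s\,\rho_n+\mathcal{O}(\alpha_s^2)\, ,\qquad n=0,6\, .
\end{equation}
This is a common factor, and it cancels in the ratio of moments of $\rho_0+\rho_6$. It belongs to the current, whose diagonal anomalous dimension in the notation $[\alpha_s(\mu_0)/\alpha_s(\mu)]^{\gamma_J}$ of Ref.\cite{Wang} is $\gamma_J=6/(33-2n_f)$. The densities in terms of the $\overline{MS}$ mass follow by substituting
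\begin{equation}\label{pole}
m=\overline m(\mu)\left[1+a_s\left(\tfrac43+\ell\right)\right]\, .
\end{equation}
Since $O_1$ runs twice as fast as $\langle\bar qq\rangle^2$, Eq.\eqref{VS} can hold at one scale only, as is familiar for four-quark condensates \cite{JK}.

We close this section with three checks.

{\bf 1.} For $m\to0$, $\sigma^q\propto t^2\left[1+a_s\left(\frac{71}{12}+\ln\frac{\mu^2}{t}\right)\right]$ and $\kappa\to\frac12$. The weight in Eq.\eqref{H} is $y^2(1-y)^2(2+y)$ with $y=t/s$, and the mean of $-\ln y$ is $\frac34$. Therefore
\begin{equation}\label{massless}
\rho_0\to\frac{s^4}{36864\pi^6}\left[1+a_s\left(\frac{43}{6}+\ln\frac{\mu^2}{s}\right)\right]\, .
\end{equation}
We can also obtain this limit without Ref.\cite{GKP}. The massless blocks in Eqs.(25) and (45) of Ref.\cite{GKN} give $a_s/2$ for each of the four heavy-light pairs, including its share of the self-energies. The heavy pair gives $a_s/2$, and the light pair gives one half of the scalar meson correction $a_s(2L_x+\frac23)$. The sum is $a_s(L_x+\frac{17}{6})$.

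The structure $(\delta_{\mu\nu}-2x_\mu x_\nu/x^2)/x^{2\Delta}$ has a spin-1 density proportional to $(\Delta-1)(s/4)^{\Delta-2}/[\Gamma(\Delta+1)\Gamma(\Delta-1)]$. Differentiation at $\Delta=6$ gives $L_x\to\ln(\mu^2/s)+\frac{13}{3}$, which reproduces Eq.\eqref{massless}.

{\bf 2.} At $\Delta=3$ the same rule requires $\ell+Y\to\ln(\mu^2/s)+\frac73$ for $m\to0$. The massless Landau gauge propagator has no one-loop correction, which requires $X\to0$. The closed forms satisfy both conditions.

{\bf 3.} Applied to a static-light meson, the argument leading to Eq.\eqref{bar6} gives $\langle\bar qq\rangle[1-a_s(L_x-\frac23)]$ times the static Landau gauge propagator $1+a_s(L_x+\frac43)$. The product is $\langle\bar qq\rangle(1+2a_s)$, the known result \cite{BG}. This tests the finite constant $-\frac23$.

\section{Numerical results and discussions}
The numbers in this section were evaluated by hand, using expansions about threshold, interpolation and five-point Gauss quadrature. We estimate their arithmetic accuracy at about $1\%$ for the large terms. They serve to show the size of the corrections, and the results of Sect.2 do not depend on them.

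We write $\rho_n=\rho_n^{\rm LO}(1+a_sk_n)$, use Eq.\eqref{VS}, and list $k_0$ and $k_6$ in Table 1.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline\hline
$v$ & $0.3$ & $0.4$ & $0.5$ & $0.6$ & $0.7$ & $0.8$\\ \hline
$k_0-\ell$ & $50.9$ & $39.7$ & $32.1$ & $26.2$ & $21.1$ & $16.2$\\ \hline
$k_6+3\ell$ & $1.36$ & $0.94$ & $1.11$ & $1.54$ & $2.19$ & $3.15$\\ \hline\hline
\end{tabular}
\end{center}
\caption{The NLO coefficients in the pole mass scheme.}
\end{table}

The coefficient $k_0$ is large for two reasons of comparable weight. The correction to the baryon block is itself large. In addition, the light quarks carry away most of the energy, so the heavy pair is slow and the Coulomb term $\kappa\simeq\pi^2/(3v)$ is enhanced. Near threshold the weight in Eq.\eqref{G} is $y^{1/2}(1-y)^5$, where $yv^2$ is the squared velocity in the heavy pair. Thus
\begin{equation}
k_0\simeq\frac{\pi^2}{3v}\,\frac{\int_0^1dy\,(1-y)^5}{\int_0^1dy\,y^{1/2}(1-y)^5}=\frac{1001\,\pi^2}{1024\,v}\, ,\qquad v\to0\, .
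\end{equation}
In $k_6$, the Coulomb term is largely canceled by the contribution of $O_2$ over the range of Table 1.

To isolate the new terms, we keep the central inputs of Ref.\cite{Wang}. At $1\,\rm GeV$ they are $\langle\bar qq\rangle=-(0.24\,{\rm GeV})^3$, $\langle\bar qg_s\sigma Gq\rangle=0.8\,{\rm GeV}^2\langle\bar qq\rangle$ and $\langle\alpha_sGG/\pi\rangle=(0.33\,{\rm GeV})^4$. The first two are evolved as $\alpha_s^{-4/9}$ and $\alpha_s^{-2/27}$, for which we take $\alpha_s(1\,{\rm GeV})=0.484$. Saturation is imposed at the scale $\mu$. The other parameters are, in units of GeV,
\begin{align}
bb\bar u\bar d:&\quad T^2=7.3\, ,\quad\sqrt{s_0}=11.14\, ,\quad\mu=2.4\, ,\quad\alpha_s=0.271\, ,\quad m=4.61\, ,\nonumber\\
cc\bar u\bar d:&\quad T^2=2.8\, ,\quad\sqrt{s_0}=4.45\, ,\quad\mu=1.3\, ,\quad\alpha_s=0.383\, ,\quad m=1.48\, .
\end{align}
The pole masses follow from Eq.\eqref{pole} with $\overline m_b(\overline m_b)=4.18\,\rm GeV$ and $\overline m_c(\overline m_c)=1.275\,\rm GeV$. We take $\rho_4$, $\rho_8$ and $\rho_{10}$ at LO from Ref.\cite{Wang}, with the $\delta$-function terms integrated over their whole range.

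Let $B$ be the right side of Eq.\eqref{SR} multiplied by $e^{4m^2/T^2}$, and let $B^\prime=T^2dB/dT^2$. Then
\begin{equation}
M_Z^2=4m^2+T^2\,\frac{B^\prime}{B}\, ,\qquad\lambda_Z^2=B\,e^{B^\prime/B}\, .
\end{equation}
The separate contributions are shown in Table 2, and the masses and pole residues in Table 3.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline\hline
 & & $\rho_0^{\rm LO}$ & $\rho_4$ & $\rho_6^{\rm LO}$ & $\rho_8$ & $\rho_{10}$ & $\delta\rho_0$ & $\delta\rho_6$\\ \hline
$bb\bar u\bar d$ & $B$ & $2.24$ & $0.28$ & $4.39$ & $-2.58$ & $0.34$ & $5.87$ & $2.64$\\
 & $B^\prime$ & $9.29$ & $0.78$ & $6.36$ & $0.95$ & $-0.81$ & $23.9$ & $2.92$\\ \hline
$cc\bar u\bar d$ & $B$ & $6.4$ & $1.5$ & $25.0$ & $-15.9$ & $1.8$ & $16.3$ & $7.6$\\
 & $B^\prime$ & $20.1$ & $3.4$ & $34.1$ & $1.9$ & $-3.7$ & $49.8$ & $10.2$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Contributions in units of $10^{-4}\,\rm GeV^{10}$ (bottom) and $10^{-6}\,\rm GeV^{10}$ (charm). The last two columns are the $\mathcal{O}(\alpha_s)$ terms.}
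\end{table}

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline\hline
 & $M_{bb\bar u\bar d}$ & $\lambda_{bb\bar u\bar d}$ & $M_{cc\bar u\bar d}$ & $\lambda_{cc\bar u\bar d}$\\ \hline
Ref.\cite{Wang}, LO with $\overline m(\mu)$ & $10.52(8)$ & $0.130(20)$ & $3.90(9)$ & $0.0264(42)$\\ \hline
LO with $m$ & $10.53$ & $0.127$ & $4.13$ & $0.019$\\ \hline
NLO & $10.44$ & $0.19$ & $4.04$ & $0.025$\\ \hline
NLO, $\rho_{8}$ and $\rho_{10}$ rescaled & $10.57$ & $0.22$ & $4.14$ & $0.028$\\ \hline\hline
\end{tabular}
\end{center}
\caption{Masses (GeV) and pole residues ($\rm GeV^5$) at fixed $T^2$ and $s_0$. The last line is a sensitivity test described in the text.}
\end{table}

For the bottom quark, $\frac43+\ell\approx0.03$ at $\mu=2.4\,\rm GeV$. The scale chosen in Ref.\cite{Wang} is thus very close to the point where the running mass equals the one-loop pole mass, and our LO values reproduce the ones found there.

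The perturbative term is multiplied by $3.6$ for $bb\bar u\bar d$ and by $3.5$ for $cc\bar u\bar d$. In the bottom sector, where the comparison is direct, the correction is almost nine times the $30\%$ assumed in Ref.\cite{Wang}. The four-quark term is multiplied by $1.6$ and $1.3$, respectively. The share of the dimension-8 term falls in magnitude from $55\%$ to $20\%$ for bottom and from $85\%$ to $37\%$ for charm. For bottom the perturbative term becomes the largest one, and the residue moves well outside its LO error bar.

The masses change much less than the normalization, but we cannot claim a smaller error for them. The $\mathcal{O}(\alpha_s)$ corrections to $\rho_8$ and $\rho_{10}$ are unknown. If we rescale these two terms by the factor found for $\rho_6$, we obtain the last line of Table 3, and the mass shift changes sign. The growth of the residues survives this test. Corrections as large as $\delta\rho_0$ also warn that higher orders matter, in particular the higher Coulomb terms, which have been resummed for doubly heavy baryons \cite{KO}. As in Ref.\cite{Wang}, we have left out the chirality-conserving four-quark operators, which contribute from $\mathcal{O}(\alpha_s)$ on under vacuum saturation.

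Both NLO values of $M_{bb\bar u\bar d}$ lie below the $\bar B\bar B^*$ threshold at $10.604\,\rm GeV$. They enclose the lattice result of Ref.\cite{Latt2}, a binding energy of $64(10)\,\rm MeV$ at $m_\pi\approx290\,\rm MeV$, and the lattice determinations remain more precise. In the charm sector both values lie above the $T_{cc}^+(3875)$. The first two lines of Table 3 show that the LO agreement with experiment depends on the definition of $m_c$, so the parameters $T^2$ and $s_0$ tuned at LO should be refitted in an NLO analysis.

\section{Conclusion}
We have shown that the $\mathcal{O}(\alpha_s)$ correction to the axialvector doubly heavy tetraquark correlator is the sum of a heavy baryon correction and one half of a quarkonium correction. From this identity we derived the complete NLO perturbative spectral density and, in closed form, the NLO coefficients of the chirality-flipping four-quark condensates. The results hold for any heavy quark mass and for both $QQ\bar u\bar d$ and $QQ\bar u\bar s$. They include the non-factorizable diagrams and satisfy the renormalization group equation. The correction to the perturbative term is far larger than was assumed, and the pole residues increase substantially. A more precise mass prediction requires the radiative correction at dimension 8 and control of the higher orders.

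\begin{thebibliography}{99}
\bibitem{SavageWise} M. J. Savage and M. B. Wise, Phys. Lett. {\bf B248} (1990) 177.
\bibitem{LHCb} R. Aaij et al., Nature Phys. {\bf 18} (2022) 751.
\bibitem{Latt1} J. Hoffmann and S. Meinel, arXiv:2603.12418.
\bibitem{Latt2} I. Vujmilovic, S. Collins, L. Leskovec and S. Prelovsek, arXiv:2602.24000.
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. {\bf B147} (1979) 385, 448.
\bibitem{RRY} L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rept. {\bf 127} (1985) 1.
\bibitem{NNL} F. S. Navarra, M. Nielsen and S. H. Lee, Phys. Lett. {\bf B649} (2007) 166.
\bibitem{Du} M. L. Du, W. Chen, X. L. Chen and S. L. Zhu, arXiv:1209.5134.
\bibitem{Wang} Z. G. Wang, arXiv:1708.04545.
\bibitem{Tang} L. Tang, B. D. Wan, K. Maltman and C. F. Qiao, arXiv:1911.10951.
\bibitem{ANR} R. Albuquerque, S. Narison and D. Rabetiarivony, arXiv:2201.13449.
\bibitem{GKP} S. Groote, J. G. K\"orner and A. A. Pivovarov, arXiv:0807.2148.
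\bibitem{Xicc} C. Y. Wang, C. Meng, Y. Q. Ma and K. T. Chao, Phys. Rev. {\bf D99} (2019) 014018.
\bibitem{GKN} S. Groote, J. G. K\"orner and D. Niinepuu, arXiv:1401.4801.
\bibitem{Wu1} R. H. Wu et al., arXiv:2201.11714.
\bibitem{Wu2} R. H. Wu et al., arXiv:2312.14224.
\bibitem{KS} G. K\"all\'en and A. Sabry, Dan. Mat. Fys. Medd. {\bf 29} (1955) No.17.
\bibitem{CKK} K. G. Chetyrkin, J. H. K\"uhn and A. Kwiatkowski, Phys. Rept. {\bf 277} (1996) 189.
\bibitem{KM} S. Kr\"ankl and A. Manashov, Phys. Lett. {\bf B703} (2011) 519.
\bibitem{JK} M. Jamin and M. Kremer, Nucl. Phys. {\bf B277} (1986) 349.
\bibitem{BG} D. J. Broadhurst and A. G. Grozin, Phys. Lett. {\bf B274} (1992) 421.
\bibitem{KO} V. V. Kiselev and A. I. Onishchenko, hep-ph/9909337.
\end{thebibliography}
\end{document}
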